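\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{Relative Equilibria of Three Finite Density Spheres\\
with Arbitrary Masses, Radii and Spin Axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All relative equilibria of three gravitating rigid spheres, which may rest on one another, are determined with no assumption on the densities or on the axis of rotation. The 28 classes found by Scheeres for equal densities and rotation about the axis of maximum inertia are shown to exist for all masses and radii. Along each of them the angular momentum is a convex function of the spin rate. At a given angular momentum these classes contain between 3 and 45 relative equilibria, of which between 1 and 11 are energetically stable, and all four bounds are sharp. The remaining relative equilibria are given explicitly and are unstable. The total number is finite at every angular momentum if and only if the resting triangle has two different in-plane moments of inertia. The collinear analysis holds for $N$ spheres and gives a finite density version of Moulton's theorem.
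\end{abstract}

\section{Introduction}

Three point masses have five relative equilibria, those of Euler and Lagrange. Bodies of finite size can also rest on each other and carry spin, and their relative equilibria then depend on the angular momentum $H$. Scheeres analyzed three identical spheres in \cite{S12}. In \cite{S16} he treated spheres of different sizes under two assumptions: the bodies have one common, constant density, and the system turns about its axis of maximum inertia. He found 28 classes of relative equilibria and charted their stability and bifurcations. Some steps of that analysis rest on computed level sets in the two-dimensional parameter space. The number of equilibria that coexist at intermediate values of $H$ was left open.

Related work has gone in other directions. Moeckel \cite{M17} proved that a relative equilibrium of three or more disjoint rigid bodies never minimizes the energy. Scheeres \cite{S18} studied a straight chain of $N$ identical touching spheres. Two touching spheres resemble a dumbbell, whose planar equilibria with a point mass are studied in \cite{BP,Morey}. For the equilibria of two rigid bodies, including those in which the bodies move in different planes, see \cite{Mac,M18,CD}.

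This paper removes both assumptions of \cite{S16} and finds the sharp bounds on the number of coexisting equilibria in the 28 classes. The upper bounds are attained at equal densities, so they also settle the question in the original setting. The main new tool is an identity showing that $H$ is a convex function of the spin rate along every collinear family, for any number of bodies. The framework is the amended potential of Smale \cite{Smale}, as used in \cite{S12,S16}, and the names of the classes are those of \cite{S16}. The results are stated first. The problem and the supporting lemmas follow, then the proof, and then a summary. The examples showing sharpness are in the Appendix.

\section{Main Result}

The bodies are spherically symmetric, with arbitrary masses $m_i>0$, radii $r_i>0$ and density profiles. Bodies $i$ and $j$ touch at the distance $\ell_{ij}=r_i+r_j$. The angular momentum has magnitude $H>0$ and its direction is called vertical. The spin rate is $\omega$. Configurations that differ by a rotation about the vertical axis are identified, so mirror images are in general counted separately, as in \cite{S16}.

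A configuration is \emph{horizontal} if its centers lie in a horizontal plane. A \emph{stack} is a touching chain along the axis. An \emph{upright triangle} is a triangle whose plane contains the axis. Three bodies are called \emph{isotropic} if $\ell_{ij}^2/(m_i^{-1}+m_j^{-1})$ is the same for all three pairs. For equal densities this happens only when the radii are equal.

\begin{table}[ht]
\centering
\begin{tabular}{llcl}
\hline
Name & Symbol & Classes & Geometry\\ \hline
Lagrange Resting & LR & 2 & triangle, three contacts\\
Euler Resting & ER$ijk$ & 3 & line $i,j,k$, two contacts\\
Transitional Resting & TR$ijk$ & 6 & triangle, $j$ touches $i$ and $k$\\
Isosceles & IS$ij$-$k$ & 6 & triangle, only $i$ and $j$ touch\\
Euler Aligned & EA$ij$-$k$ & 6 & line $i,j,k$, only $i$ and $j$ touch\\
Lagrange Orbital & LO & 2 & triangle, no contact\\
Euler Orbital & EO$ijk$ & 3 & line $i,j,k$, no contact\\ \hline
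\end{tabular}
\caption{The 28 horizontal classes. Each triangle has two orientations.}
\label{tab:classes}
\end{table}

\begin{theorem}\label{thm:main}
For any three spherically symmetric bodies the following hold.
\begin{enumerate}
\item[(a)] Every relative equilibrium is horizontal, a stack, or an upright triangle. The horizontal ones form the 28 classes of Table~\ref{tab:classes}. Each class is a single nonempty arc parametrized by $\omega$, along which $H$ is linear or strictly convex. There are six stacks, each of which exists for all $H$. Upright triangles occur with each of the seven nonempty sets of contacts and never without a contact. They are listed in Section~\ref{sec:upright}.
\item[(b)] Let $H_L$ and $H^\pm_{ijk}$ be given by \eqref{eq:HL} and \eqref{eq:Hpm}. The energetically stable relative equilibria are exactly the following:
\begin{itemize}
\item LR for $H<H_L$, and ER$ijk$ for $H^-_{ijk}<H<H^+_{ijk}$;
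\item the members of TR and EA with positive contact forces and $dH/d\omega<0$;
\item LR at $H_L$, or ER$ijk$ at $H^\pm_{ijk}$, provided that all TR and EA arcs ending there are stable near that end.
\end{itemize}
\item[(c)] At every $H$ there are between 3 and 45 horizontal relative equilibria, and between 1 and 11 stable relative equilibria. All four bounds are attained. The values 45 and 11 occur together for homogeneous spheres of equal density with radii in the ratio $3:1:1$.
\item[(d)] If the bodies are not isotropic, the total number of relative equilibria is at most 691 at every $H$, and is exactly 15 for small $H$. If they are isotropic, there is a continuum of relative equilibria at every small $H$. In both cases there are exactly 29 for large $H$.
\end{enumerate}
\end{theorem}

The junctions between the 28 arcs are collected in Section~\ref{sec:summary}. The number 691 comes from a degree count and is not claimed to be sharp.

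The collinear part of the theorem holds for any number of bodies. It extends Moulton's count \cite{Moulton} of $N!/2$ collinear solutions for point masses.

\begin{theorem}\label{thm:line}
For any $N\ge2$ spherically symmetric bodies, the horizontal collinear relative equilibria form exactly $2^{N-2}N!$ classes, one for each order up to reversal and each set of contacts between neighbors. Each class is an arc parametrized by $\omega$ in a bounded interval with left end $0$. If all neighbors touch, $H$ is proportional to $\omega$. Otherwise $d^2H/d\omega^2>0$, and $H\to\infty$ as $\omega\to0$. At any $H$ there are at most
\[
\tfrac12\,N!\,(2^N-1)
\]
horizontal collinear relative equilibria. For every $N$ this bound is attained by homogeneous spheres of equal density.
\end{theorem}

\section{Problem Statement}

\subsection{Normalization and the Amended Potential}

Take the gravitational constant and the total mass to be 1, and place the center of mass at the origin. The centers are $\mathbf{x}_i=(X_i,Y_i,Z_i)$, with $Z$ vertical, and their distances satisfy $d_{ij}\ge\ell_{ij}$. A pair is \emph{free} if $d_{ij}>\ell_{ij}$. Write $\mu_{ij}=m_im_j$. Sums without indices run over all pairs.

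The density profiles enter only through the sum $S>0$ of the moments of inertia of the bodies about their own centers. For homogeneous spheres $S=\frac25\sum_i m_ir_i^2$. The moment of inertia about the axis, the amended potential and the spin rate are
\begin{equation}\label{eq:amended}
I=S+\sum\mu d^2-\sum_i m_iZ_i^2,\qquad
\E=\frac{H^2}{2I}-\sum\frac{\mu}{d},\qquad \omega=\frac HI .
\end{equation}
It is convenient to put $\rho=\omega^{-2/3}$. Along a family of equilibria, $h(\omega)=\omega I$ denotes the angular momentum as a function of the spin rate.

\subsection{Equilibrium and Stability}

\begin{definition}
A configuration is a relative equilibrium if gravity, the centrifugal force and normal contact forces $F_{ij}\ge0$ balance, with $F_{ij}=0$ for free pairs. That is,
\begin{equation}\label{eq:balance}
\omega^2(X_i,Y_i,0)=\sum_{j\ne i}m_j\sigma_{ij}(\mathbf{x}_i-\mathbf{x}_j),
\qquad \sigma_{ij}=\frac1{d_{ij}^3}-\frac{F_{ij}}{\mu_{ij}d_{ij}} .
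\end{equation}
It is energetically stable, or simply stable, if it is a strict local minimum of $\E$ at fixed $H$, modulo rotations about the axis.
\end{definition}

Equations \eqref{eq:balance} are the first order conditions for $\E$ under the constraints $d_{ij}\ge\ell_{ij}$, as in \cite{S16}. A dilation increases all distances, so the multiplier rule applies, and every local minimum of $\E$ is a relative equilibrium. The conditions on the contact forces can be restated as
\begin{equation}\label{eq:sigma}
\sigma_{ij}\le d_{ij}^{-3},\quad\text{with equality for free pairs.}
\end{equation}

\section{Background and Supporting Results}

\subsection{The Axis of Rotation}

For three bodies let $V=\{\xi\in\mathbb{R}^3:\sum_i m_i\xi_i=0\}$, with the inner product $\sum_i m_i\xi_i\eta_i$. Write $Q=\sum_i m_i\xi_i^2$. The operator in the next proof is the Wintner--Conley matrix (see \cite{AC}) with the contact forces included.

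\begin{lemma}\label{lem:geometry}
A relative equilibrium of three bodies is a horizontal line, a horizontal triangle, a line along the axis, or an upright triangle. For a horizontal triangle, \eqref{eq:balance} is equivalent to $\sigma_{ij}=\omega^2$ for all pairs. The upright triangles that satisfy \eqref{eq:balance} are those for which
\begin{equation}\label{eq:upright}
d_{ij}^2=\alpha(\xi_i-\xi_j)^2+\beta m_k^2\xi_k^2,\qquad
\sigma_{ij}=-\omega^2\xi_i\xi_j/Q,\qquad I=S+\alpha Q
\end{equation}
for $\{i,j,k\}=\{1,2,3\}$, where $\sqrt\alpha\,\xi$ lists the horizontal coordinates, $0\neq\xi\in V$ and $\alpha,\beta>0$. Each choice of $(\xi,\alpha,\beta)$ gives two configurations, related by $Z\mapsto-Z$.
\end{lemma}

\begin{proof}
The operator $(L\eta)_i=\sum_j m_j\sigma_{ij}(\eta_i-\eta_j)$ is self-adjoint and annihilates constants. Its restriction to the plane $V$ therefore determines the $\sigma_{ij}$. Equation \eqref{eq:balance} reads $LX=\omega^2X$, $LY=\omega^2Y$, $LZ=0$.

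If $Z=0$ and the centers are not collinear, then $X$ and $Y$ span $V$. Hence $L=\omega^2$ on $V$, which means $\sigma_{ij}=\omega^2$.

If $Z\ne0$, then $X$ and $Y$ lie on the line of $V$ orthogonal to $Z$, and a rotation makes $Y=0$. Either $X=0$, or $X=\sqrt\alpha\,\xi\ne0$ and $L$ is $\omega^2$ times the orthogonal projection onto $\xi$. The off-diagonal entries of this projection give $\sigma_{ij}$. Orthogonality to $\xi$ means that $Z_i-Z_j=\pm\sqrt\beta\,m_k\xi_k$ for cyclic $(i,j,k)$, with one common sign. This gives the distances. All steps are reversible.
\end{proof}

\begin{lemma}\label{lem:tilt}
Only horizontal relative equilibria can be stable. A horizontal one is stable if and only if its distances give a strict local minimum of
$\E(d)=\frac12H^2(S+\sum\mu d^2)^{-1}-\sum\mu/d$.
\end{lemma}

\begin{proof}
The first statement is the axis criterion of \cite{S16}. If $Z\ne0=Y$, a small rotation about the $X$-axis increases $I$ and preserves the distances, so it lowers $\E$. For the second statement, \eqref{eq:amended} shows that $\E\ge\E(d)$, with equality exactly for horizontal configurations.
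\end{proof}

\subsection{Collinear Families of $N$ Bodies}

Number the bodies in order along a horizontal line, and let $u_a=d_{a,a+1}$ and $\ell_a=\ell_{a,a+1}$. Only neighbors can touch. Summing \eqref{eq:balance} over the first $a$ bodies shows that it is equivalent to the following formula for the force across each gap:
\begin{equation}\label{eq:Fa}
F_a=\sum_{i\le a<j}\mu_{ij}\left(d_{ij}^{-2}-\omega^2d_{ij}\right)=-\frac{\partial W}{\partial u_a},
\qquad W=\sum\mu\left(\frac{\omega^2d^2}{2}+\frac1d\right).
\end{equation}

Fix a set of contacts, and put $u_a=\ell_a$ on it. Let the other gaps, called free, range over all of $(0,\infty)$ for the moment. As a function of the free gaps, $W$ has a positive definite Hessian and tends to infinity at the boundary of its domain and at infinity. So for each $\omega>0$ it has exactly one critical point, which depends smoothly on $\omega$. This point is a relative equilibrium with the given contacts if and only if
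\begin{equation}\label{eq:admissible}
u_a>\ell_a\ \text{at the free gaps},\qquad F_a\ge0\ \text{at the contacts}.
\end{equation}
A prime denotes $d/d\omega$ along this curve of critical points.

The first part of the next proof adapts Conley's invariant cone argument for collinear central configurations (see \cite{Pacella}).

\begin{lemma}\label{lem:monotone}
The free gaps and the contact forces are strictly decreasing in $\omega$.
\end{lemma}

\begin{proof}
The free gaps divide the bodies into rigid clusters $A=1,\dots,n$, with masses $M_A$ and centers of mass $c_A$. Gravity and the centrifugal force balance on each cluster. Differentiating this balance and putting $\eta_A=-c_A'$ gives
\[
\omega^2\eta_A+\sum_{B\ne A}q_{AB}(\eta_A-\eta_B)=2\omega c_A,\qquad
q_{AB}=\frac2{M_A}\sum_{i\in A,\,j\in B}\frac{\mu_{ij}}{d_{ij}^3}.
\]
Subtract consecutive equations and set $\gamma_A=\eta_{A+1}-\eta_A$. The result is $(\omega^2+T)\gamma=f$, where $f_A=2\omega(c_{A+1}-c_A)>0$ and
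\[
T_{AC}=\sum_{B\le C}(q_{A+1,B}-q_{AB})\quad(C<A),\qquad
T_{AC}=\sum_{B>C}(q_{AB}-q_{A+1,B})\quad(C>A).
\]
Now $q_{AB}$ is a weighted mean over $i\in A$ of $2\sum_{j\in B}m_jd_{ij}^{-3}$, and this quantity decreases as $i$ moves away from $B$. Hence the off-diagonal entries of $T$ are negative.

The matrix $T$ represents the operator $\eta\mapsto\sum_Bq_{AB}(\eta_A-\eta_B)$ modulo constants. That operator is self-adjoint and nonnegative for the weights $M_A$, so the eigenvalues of $T$ are real and nonnegative. For large $s$, the matrix $G=(s-\omega^2)\mathrm{Id}-T$ therefore has nonnegative entries and spectral radius less than $s$. Thus $\gamma=\sum_{k\ge0}s^{-k-1}G^kf>0$, and the free gaps decrease.

Next, a contact $a$ splits its cluster $A$ into a left and a right part, of masses $M^-$ and $M^+$. Let $\phi_i$ be the gravitational plus centrifugal acceleration of body $i$. The balance of the two parts shows that $F_a(1/M^-+1/M^+)$ is the mass weighted mean of $\phi_i-\phi_k$, over $i$ in the left part and $k$ in the right part. Here
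\[
\phi_i-\phi_k=\text{const}-\omega^2d_{ik}-\sum_{j\notin A}m_j\left|d_{ij}^{-2}-d_{kj}^{-2}\right| ,
\]
where the constant comes from the bodies of $A$. As $\omega$ grows, each $j\notin A$ approaches $A$, and each term of the sum grows. Hence $F_a$ decreases strictly.
\end{proof}

\begin{lemma}\label{lem:convex}
If some gap is free, then
\begin{equation}\label{eq:convex}
h''=-\frac6{\omega^2}\sum\mu\,\frac{d'\,(d+\omega d')^2}{d^4}>0 .
\end{equation}
\end{lemma}

\begin{proof}
The distances are affine functions of the free gaps. For every fixed variation $\delta$ of the distances produced by the free gaps, the critical point equation and its first two derivatives are
\begin{align}
&\textstyle\sum\mu\,[\omega^2d-d^{-2}]\,\delta=0,\label{eq:e0}\\
&\textstyle\sum\mu\,[(\omega^2+2d^{-3})d'+2\omega d]\,\delta=0,\label{eq:e1}\\
&\textstyle\sum\mu\,[(\omega^2+2d^{-3})d''+4\omega d'-6d^{-4}d'^2+2d]\,\delta=0.\label{eq:e2}
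\end{align}
Both $d'$ and $d''$ are such variations. From $h=\omega(S+\sum\mu d^2)$ one has
$h''=\sum\mu(4dd'+2\omega d'^2+2\omega dd'')$. Eliminate $d''$ by comparing \eqref{eq:e1} for $\delta=d''$ with \eqref{eq:e2} for $\delta=d'$. This gives
\[
h''=6\sum\mu\left(dd'+\omega d'^2-d^{-4}d'^3\right).
\]
Equations \eqref{eq:e0} and \eqref{eq:e1} with $\delta=d'$ give
\begin{equation}\label{eq:e3}
\sum\mu dd'=\frac1{\omega^2}\sum\mu\frac{d'}{d^2},\qquad
\omega^3\sum\mu d'^2=-2\sum\mu\frac{d'(d+\omega d')}{d^3}.
\end{equation}
Substitution yields the identity in \eqref{eq:convex}. The proof of Lemma~\ref{lem:monotone} shows that every $d'\le0$ and that some $d'<0$. Thus $h''\ge0$. Equality would make every $d'(d+\omega d')$ vanish, which contradicts the second equation of \eqref{eq:e3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
By Lemma~\ref{lem:monotone}, conditions \eqref{eq:admissible} persist when $\omega$ decreases. They fail for $\rho<\min_a\ell_a$, since then $u_a\ge\ell_a$ for all $a$ makes every $F_a$ negative. To see that they hold for small $\omega$, put
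\begin{equation}\label{eq:rho0}
\rho_0^2=(N-1)\max_a\frac{\ell_a^2\,w_a}{m_am_{a+1}},\qquad w_a=\sum_{i\le a<j}\mu_{ij},
\end{equation}
and let $\rho>\rho_0$. At a free gap, $F_a=0$ forces $u_a\le\rho$. At a contact, $u_a=\ell_a\le\rho_0$. So all distances are at most $(N-1)\rho$, and
\[
F_a\ge m_am_{a+1}\left(u_a^{-2}-\rho_0^2\,\ell_a^{-2}\rho^{-2}\right).
\]
This gives $F_a>0$ at the contacts and $u_a\ge\ell_a\rho/\rho_0$ at the free gaps. Hence \eqref{eq:admissible} holds. If some gap is free, it also follows that $h=I\rho^{-3/2}\to\infty$ as $\omega\to0$.

Each of the $N!/2$ orders thus has $2^{N-1}$ arcs. The arc with no free gap has $h$ proportional to $\omega$ and meets a level $H$ at most once. By Lemma~\ref{lem:convex} each of the others meets it at most twice. This proves the bound.

For sharpness take equal densities and radii $1,\varepsilon,\dots,\varepsilon$ with $\varepsilon\to0$. Then $S\to2/5$ and $\sum\mu=O(\varepsilon^3)$. In every order $\rho_0^2=O(1/\varepsilon)$. Choose $\rho_1=C\varepsilon^{-1/2}$ larger than all of these $\rho_0$, with $C$ fixed, and let $H=S\rho_1^{-3/2}$. On every arc $h>H$ at $\rho=\rho_1$. At $\rho=4\rho_1$ one has $I=S+O(\varepsilon^2)$, so $h<H$. Each arc with a free gap therefore meets the level $H$ twice, and each arc with no free gap meets it once.
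\end{proof}

\subsection{Stability Criteria}

Return to three bodies. Near a triangle, use the three sides as coordinates for $\E(d)$. Near a line with order $i,j,k$, use $u=d_{ij}$, $v=d_{jk}$ and the bending $y=u+v-d_{ik}\ge0$. In both cases the local constraints are lower bounds on single coordinates. At an equilibrium, the derivative of $\E$ with respect to a side, or to $u$ or $v$, is the corresponding force $F$. In addition
\begin{equation}\label{eq:bend}
\E_y=\mu_{ik}d_{ik}\left(\omega^2-d_{ik}^{-3}\right).
\end{equation}

On a line, by \eqref{eq:Fa}, $F_{ij}$ has the sign of $\Omega_u-\omega$ and $F_{jk}$ has the sign of $\Omega_v-\omega$, where
\begin{equation}\label{eq:Omega}
\Omega_u^2=\frac{m_ju^{-2}+m_k(u+v)^{-2}}{m_ju+m_k(u+v)},\qquad
\Omega_v^2=\frac{m_jv^{-2}+m_i(u+v)^{-2}}{m_jv+m_i(u+v)} .
\end{equation}
Both quantities exceed $(u+v)^{-3}$. Consequently
\begin{equation}\label{eq:fast}
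\omega^2>d_{ik}^{-3}\quad\text{whenever }F_{ij}=0\text{ or }F_{jk}=0 .
\end{equation}

Call a coordinate \emph{slack} if the derivative of $\E$ with respect to it vanishes. A coordinate with positive derivative lies at its bound. It can be held there when testing stability, because returning it to the bound lowers $\E$ at all nearby points. Unless $\E_y<0$, which implies instability, only the slack coordinates matter.

The next lemma refines the slope criterion of \cite{S16} to include the degenerate cases.

\begin{lemma}\label{lem:one}
Let the distances vary as $d=d^0+q\delta$, with $\delta\ge0$ and $\delta\ne0$. Suppose that the angular momentum $h(\omega)$ at which $q$ is critical is strictly convex. At a critical point, $\E$ has a strict one-sided minimum toward larger $q$ if and only if $h'\le0$. It has one toward smaller $q$ if and only if $h'<0$.
\end{lemma}

\begin{proof}
The point $q$ is critical at the spin rate $\Omega(q)$ given by
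$\Omega^2=\sum\mu\delta d^{-2}/\sum\mu\delta d$, which is strictly decreasing in $q$. One has
$\E_q=(\sum\mu\delta d)(\Omega^2-H^2/I^2)$, and this has the sign of $h(\Omega(q))-H$. The cases $h'\neq0$ follow at once. If $h'=0$, strict convexity gives $\E_q>0$ on both sides.
\end{proof}

\begin{lemma}\label{lem:two}
A horizontal equilibrium with two or more slack coordinates is unstable, unless it is ER with both contact forces zero. In that case it is stable if and only if $\E$ has a strict one-sided minimum in $u$ and in $v$ separately.
\end{lemma}

\begin{proof}
The second derivative of $\E$ along a variation $\delta$ of the distances is
\begin{equation}\label{eq:hess}
\frac{4\omega^2}{I}\Big(\sum\mu d\delta\Big)^2-\sum\mu\left(\omega^2+2d^{-3}\right)\delta^2 .
\end{equation}
A slack side of a triangle has length $\rho$, and for that side alone \eqref{eq:hess} equals $\mu\omega^2(4\mu\rho^2/I-3)$. Of two slack sides, one has $\mu\rho^2<I/2$. Lengthening that side is allowed and lowers $\E$.

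On a line, \eqref{eq:fast} shows that the slack coordinates are $u$ and $v$, and that $y$ can be held at $0$. The form \eqref{eq:hess} is negative on a nonzero variation with $\sum\mu d\delta=0$. If one of the gaps is free, this variation or its opposite is allowed, and the equilibrium is unstable.

If both gaps are contacts, the stated condition is clearly necessary. Conversely, it gives $\E_{uu},\E_{vv}\ge0$. With $c=\mu_{ik}(\omega^2+2d_{ik}^{-3})$, formula \eqref{eq:hess} then shows that $\omega^2I_u^2/I>c$ and $\omega^2I_v^2/I>c$. Hence $\E_{uv}=\omega^2I_uI_v/I-c>0$. For small increases of $u$ and $v$, the increment of $\E$ is therefore at least the sum of the two separate increments.
\end{proof}

\section{Existence, Stability and Bifurcation of Relative Equilibria}

This section proves Theorem~\ref{thm:main}. Label the bodies so that $r_1\ge r_2\ge r_3$, with no condition on the masses. The horizontal classes are taken in order of decreasing number of contacts. Two preliminary observations apply to all of them.

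For a horizontal triangle, Lemma~\ref{lem:geometry} and \eqref{eq:sigma} say that every free side has length $\rho>\ell_{ij}$ and every contact has $\ell_{ij}\le\rho$. So for any set of contacts, $\rho$ ranges over $\rho\ge\ell_{12}$, with strict inequality if a free pair has $\ell_{ij}=\ell_{12}$. The triangle inequality is a further restriction only for TR. The angular momentum is
\begin{equation}\label{eq:htri}
h=\frac{J+\kappa\rho^2}{\rho^{3/2}}=J\omega+\kappa\omega^{-1/3},\qquad
J=S+\sum_{\rm contacts}\mu\ell^2,\quad \kappa=\sum_{\rm free}\mu .
\end{equation}
It is strictly convex in $\omega$ if $\kappa>0$, and $h'<0$ exactly when $\kappa\rho^2>3J$.

For a line with order $i,j,k$, Theorem~\ref{thm:line} gives four arcs with linear or strictly convex $h$. The quotient $\Omega_u/\Omega_v$ depends only on $u/v$. It tends to $\infty$ as $u/v\to0$ and to $0$ as $u/v\to\infty$. It equals 1 at only one ratio $\lambda=\lambda_{ijk}$, the Euler ratio, because $W$ has only one critical point for each $\omega$. Thus $\Omega_u>\Omega_v$ exactly when $u/v<\lambda$.

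\subsection{Three Active Constraints: Lagrange Resting Configurations}

\paragraph{Existence:} LR exists for $\rho\ge\ell_{12}$, that is, for
\begin{equation}\label{eq:HL}
H\le H_L=\Big(S+\sum\mu\ell^2\Big)\ell_{12}^{-3/2}.
\end{equation}

\paragraph{Stability:} For $H<H_L$ no side is slack, so LR is stable.

\paragraph{Bifurcation:} At $H_L$ the slack sides are those of length $\ell_{12}$. The TR arcs that end here are those in which one of these sides is free. If there is one such side, Lemma~\ref{lem:one} shows that LR is stable exactly when $h'\le0$ at the end of its TR arc. By strict convexity this says that $h'<0$ on that arc near the end. If there are several such sides, LR is unstable by Lemma~\ref{lem:two}. One of them has $\mu\rho^2<I/2$, so $\kappa\rho^2<3J$ and $h'>0$ near the end of its TR arc. With the TR criterion below, both cases agree with part (b).

\subsection{Two Active Constraints}

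\subsubsection{Transitional Resting Configurations}

\paragraph{Existence:} TR$ijk$ has $d_{ik}=\rho$, with $\rho$ between $\ell_{12}$ and $\ell_{ij}+\ell_{jk}$. This interval is nonempty since $r_i+2r_j+r_k>r_1+r_2$. The angular momentum is $g(\rho)$, where
\begin{equation}\label{eq:g}
g(\rho)=\left(S+\mu_{ij}\ell_{ij}^2+\mu_{jk}\ell_{jk}^2+\mu_{ik}\rho^2\right)\rho^{-3/2}.
\end{equation}

\paragraph{Stability:} If a contact force vanishes, Lemma~\ref{lem:two} gives instability. Otherwise only $d_{ik}$ is slack. By Lemma~\ref{lem:one} the equilibrium is then stable exactly when $h'<0$, that is,
\[
\mu_{ik}\rho^2>3\left(S+\mu_{ij}\ell_{ij}^2+\mu_{jk}\ell_{jk}^2\right).
\]

\paragraph{Bifurcation:} As $\rho\to\ell_{ij}+\ell_{jk}$, the two orientations merge into ER$ijk$. At $\rho=\ell_{12}$, TR132 meets LR, TR123 meets IS23-1, and TR213 meets IS13-2.

\subsubsection{Euler Resting Configurations}

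\paragraph{Existence:} Evaluate $I$, $\Omega_u$ and $\Omega_v$ at $u=\ell_{ij}$, $v=\ell_{jk}$, and put
\begin{equation}\label{eq:Hpm}
H^-_{ijk}=I\,(\ell_{ij}+\ell_{jk})^{-3/2},\qquad H^+_{ijk}=I\min(\Omega_u,\Omega_v).
\end{equation}
Then $H^-_{ijk}<H^+_{ijk}$, and ER$ijk$ exists exactly for $H\le H^+_{ijk}$.

\paragraph{Stability:} By \eqref{eq:bend}, ER$ijk$ is unstable for $H<H^-_{ijk}$. For $H^-_{ijk}<H<H^+_{ijk}$ all three derivatives of $\E$ are positive, so it is stable.

\paragraph{Bifurcation:} At $H^-_{ijk}$ only $y$ is slack, and $d_{ik}$ can only decrease. By Lemma~\ref{lem:one}, stability holds exactly when $h'<0$ at this end of TR$ijk$. By strict convexity this is the condition that TR$ijk$ be stable near the end.

At $H^+_{ijk}$ the contact $jk$ is released if $\ell_{ij}/\ell_{jk}<\lambda$, the contact $ij$ if $\ell_{ij}/\ell_{jk}>\lambda$, and both if equality holds. Each released contact starts an EA arc. By Lemmas~\ref{lem:one} and \ref{lem:two}, stability holds exactly when $h'\le0$ at the end of each of these arcs. By the EA criterion below, this means that each is stable near the end.

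\subsection{One Active Constraint}

\subsubsection{Isosceles Configurations}

\paragraph{Existence:} IS$ij$-$k$ has $d_{ik}=d_{jk}=\rho$, with $\rho$ ranging from $\ell_{12}$ to infinity.

\paragraph{Stability:} Two sides are slack, so it is unstable by Lemma~\ref{lem:two}.

\paragraph{Bifurcation:} There is a fold at $\rho^2=3J/\kappa$ if this exceeds $\ell_{12}^2$, and no fold otherwise. At $\rho=\ell_{12}$, IS12-3 meets LO, and the other classes meet TR as stated above.

\subsubsection{Euler Aligned Configurations}

\paragraph{Existence:} EA$ij$-$k$ has $u=\ell_{ij}$ and $\omega=\Omega_v\le\Omega_u$. So it consists of the points with $v>\ell_{jk}$ and $v\ge\ell_{ij}/\lambda$.

\paragraph{Stability:} If the contact force vanishes, Lemma~\ref{lem:two} gives instability. Otherwise \eqref{eq:fast} shows that only $v$ is slack. By Lemmas~\ref{lem:convex} and \ref{lem:one}, the equilibrium is then stable exactly when $h'<0$.

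\paragraph{Bifurcation:} By Lemma~\ref{lem:convex} there is at most one fold. The arc ends on ER$ijk$ if $\ell_{ij}/\ell_{jk}\le\lambda$, and on EO$ijk$ if $\ell_{ij}/\ell_{jk}\ge\lambda$.

\subsection{No Active Constraint}

LO is the equilateral triangle of side $\rho>\ell_{12}$. EO$ijk$ is the line with $u=\lambda v$, $u>\ell_{ij}$ and $v>\ell_{jk}$. Both are unstable by Lemma~\ref{lem:two}, in agreement with \cite{S16,M17}. On both, all distances are proportional to $\rho$, so a fold occurs exactly where $\sum\mu d^2=3S$.

Together with Lemma~\ref{lem:tilt}, this completes the proof of (b) and of the horizontal part of (a).

\subsection{Rotation About Other Axes}\label{sec:upright}

On a line along the axis there is no centrifugal force. The force across each gap is then \eqref{eq:Fa} with $\omega=0$, which is positive. So all neighbors touch, and each of the six orders gives a stack for every $H$, with $\omega=H/S$.

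For upright triangles, \eqref{eq:sigma} and \eqref{eq:upright} show that a free pair has $\xi_i\xi_j<0$. This cannot hold for all three pairs, so there is at least one contact.

\subsubsection{Three Contacts}

Orthogonality of $X$ and $Z$ says that the resting triangle turns about one of its in-plane principal axes. Each such axis gives $\xi$. It yields an equilibrium exactly when $-\omega^2\xi_i\xi_j/Q\le\ell_{ij}^{-3}$ for all pairs. Since $|\xi_i\xi_j|/Q\le(4\mu_{ij})^{-1/2}$, this holds for small $H$, uniformly in the axis.

An orthonormal basis $\xi,\eta$ of $V$ satisfies $(\xi_i-\xi_j)^2+(\eta_i-\eta_j)^2=m_i^{-1}+m_j^{-1}$. So the two in-plane moments are equal exactly when the bodies are isotropic. In that case every in-plane axis is principal, and there is a continuum of equilibria at each small $H$. Otherwise there are two axes. They give at most four equilibria at any $H$, and exactly four at small $H$.

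\subsubsection{Two Contacts}

\paragraph{Existence:} Let $ik$ be the free pair. Normalize $\xi_i=t>0$, $\xi_k=-1$ and $\xi_j=(m_k-m_it)/m_j$. The equilibria are the solutions $\alpha,\beta>0$ of the linear system
\begin{equation}\label{eq:linear}
\alpha(t-\xi_j)^2+\beta m_k^2=\ell_{ij}^2,\qquad
\alpha(1+\xi_j)^2+\beta m_i^2t^2=\ell_{jk}^2
\end{equation}
for which, with $d_{ik}^2=\alpha(1+t)^2+\beta m_j^2\xi_j^2$,
\begin{equation}\label{eq:twoineq}
d_{ik}>\ell_{ik},\qquad -(d_{ik}/\ell_{ij})^3\le\xi_j\le t\,(d_{ik}/\ell_{jk})^3 .
\end{equation}
The spin rate is given by $\omega^2=Q/(t\,d_{ik}^3)$. Such solutions always exist. Bend the chain $i,j,k$ slightly in a vertical plane and place its long principal axis horizontally. Then $-1<\xi_j<t$ and $d_{ik}$ is close to $\ell_{ij}+\ell_{jk}$, so \eqref{eq:twoineq} holds.

\paragraph{Number:} The angular momentum satisfies
\begin{equation}\label{eq:Htwo}
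(S+\alpha Q)^4Q^2=H^4t^2d_{ik}^6 .
\end{equation}
The determinant $\Delta(t)$ of \eqref{eq:linear} has degree at most 4, and $\Delta(0)\ne0$. Where $\Delta\ne0$, both $\Delta\cdot(S+\alpha Q)$ and $\Delta\cdot d_{ik}^2$ are polynomials in $t$ of degree at most 4. Multiplied by $\Delta^4$, equation \eqref{eq:Htwo} becomes a polynomial equation of degree at most 20. It fails at $t=0$, where $\alpha>0$, so it has at most 20 roots.

At each of the at most four zeros of $\Delta$, the first equation of \eqref{eq:linear} makes $\beta$ affine in $\alpha$. Then \eqref{eq:Htwo} has degree exactly 4 in $\alpha$. In all there are at most 36 solutions for each free pair.

\subsubsection{One Contact}

\paragraph{Existence:} Let $ij$ be the contact. Normalize $\xi_i=\tau^3$, $\xi_j=1$ and $\xi_k=-w$, where $\tau>0$ and $w=(m_i\tau^3+m_j)/m_k$. Then $\sigma_{ij}<0$, so the contact force is positive. The two free pairs require
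\[
d_{jk}=\tau d_{ik},\qquad \omega^2=Q/(w\,d_{jk}^3).
\]
By \eqref{eq:upright}, the first of these is $\alpha R=\beta P$, where
\[
P=\tau^2(m_j^2-m_i^2\tau^4),\qquad R=(1+w)^2-\tau^2(\tau^3+w)^2 .
\]
Here $R$ is $1-\tau$ times a polynomial that is positive for $\tau\ge0$. Put
\[
D=P(1-\tau^3)^2+Rm_k^2w^2,\qquad K=P(1+w)^2+Rm_i^2\tau^6 .
\]
Except when $\tau=1$ and $m_i=m_j$, the equilibria are therefore given by
\begin{equation}\label{eq:one}
(1-\tau)(m_j-m_i\tau^2)>0,\qquad
(\alpha,\beta,d_{jk}^2)=\frac{\ell_{ij}^2}{D}\,(P,R,K),
\end{equation}
subject to $d_{ik}>\ell_{ik}$ and $d_{jk}>\ell_{jk}$. In the excepted case there is a symmetric family with $d_{ik}=d_{jk}=\rho>\ell_{ik},\ell_{jk}$ and $\rho>\ell_{ij}/2$, on which
\begin{equation}\label{eq:sym}
H=\left[S+2m_im_k\left(\rho^2-\ell_{ij}^2/4\right)\right]\rho^{-3/2}.
\end{equation}

\paragraph{Number:} On \eqref{eq:one} the angular momentum satisfies
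\begin{equation}\label{eq:Hone}
(SD+\ell_{ij}^2PQ)^4Q^2=H^4\ell_{ij}^6w^2DK^3 .
\end{equation}
The degrees of $w,P,Q,D,K$ are at most $3,6,6,14,14$, so this equation has degree at most 68. It fails at $\tau=0$, where $K=0<D$. Equation \eqref{eq:sym} has at most two solutions. So there are at most 70 solutions for each touching pair.

\paragraph{Large separation:} If $d_{jk}\to\infty$, then $\tau\to1$. Suppose that $m_i\ne m_j$, and label the pair so that $m_j>m_i$. Near $\tau=1$, condition \eqref{eq:one} requires $\tau<1$. As $\tau\uparrow1$ one has $D\to0$ and $K\to K(1)>0$, so $d_{jk}\to\infty$ and the distance constraints hold. If $m_i=m_j$, then $P/R$ has a finite positive limit at $\tau=1$, and $d_{jk}$ stays bounded near $\tau=1$ on \eqref{eq:one}. Only the family \eqref{eq:sym} then reaches infinity.

In either case each touching pair has exactly one unbounded branch, up to $Z\mapsto-Z$. This completes the proof of (a).

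\subsection{The Number of Equilibria at a Given Angular Momentum}

\paragraph{Upper bounds:} The classes LR, IS and LO contribute at most $2+12+4=18$ equilibria, of which at most 2 are stable. Group the other horizontal classes by the order $i,j,k$.

The function $g$ in \eqref{eq:g} first decreases and then increases on $(0,\infty)$. By \eqref{eq:fast}, every EA or EO equilibrium of this order has
\[
H=I\omega>g(d_{ik}),\qquad d_{ik}>\ell_{ij}+\ell_{jk}.
\]
Suppose that TR$ijk$ has a member at the level $H$ with $dg/d\rho>0$. This is so if it has a stable member, or two members with the same orientation. Then $g>H$ on $[\ell_{ij}+\ell_{jk},\infty)$. Hence no EA or EO equilibrium of this order exists. Also $H<H^-_{ijk}$, so ER$ijk$ is unstable. The order then contributes at most $4+1=5$ equilibria, of which at most 2 are stable.

In the opposite case TR, ER, EA and EO contribute at most $2+1+4+2=9$ equilibria. At most 3 are stable, namely ER and one in each EA class. The totals are at most $18+3\cdot9=45$ and $2+3\cdot3=11$.

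\paragraph{Lower bounds:} For each order, ER covers $0<H\le H^+_{ijk}$, and an EA arc issuing from it covers all larger $H$. So there are at least three horizontal equilibria.

As in \cite{S12}, $\E$ has a global minimum. Indeed, let $b=\max\mu_{ij}/\ell_{ij}$. Then $\liminf\E\ge-b$ as the diameter tends to infinity. Placing the third body far from a touching pair that attains $b$, horizontally, gives $\E<-b$. The minimizers are horizontal relative equilibria, of which there are finitely many. They are therefore strict minima. With the examples in the Appendix, this proves (c).

\paragraph{Total number:} If the bodies are not isotropic, the total is at most
\[
45+6+4+2\,(3\cdot36+3\cdot70)=691 .
\]

Consider an upright triangle with a free pair $ik$. It has $\omega^2\ge2\sqrt{\mu_{ik}}\,d_{ik}^{-3}$. Its vertical extent is bounded. This is clear with two contacts. With one contact, the vertical force balance puts the free body between the heights of the other two. Hence $I\ge c(1+d_{ik}^2)$ for a constant $c>0$. It follows that $H$ is bounded away from zero on these triangles, and that $H\to\infty$ as $d_{ik}\to\infty$.

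On the horizontal classes with a free pair, $H$ is also bounded away from zero. For small $H$ there remain 2 LR, 3 ER, 6 stacks and the upright resting triangles. This gives 15 when the bodies are not isotropic.

For large $H$, the classes LR, ER and TR are absent, and each of the other 17 horizontal classes has exactly one member. For upright triangles, \eqref{eq:sigma} and \eqref{eq:upright} give
\[
\sum\mu\ell^{-3}\ge\sum\mu\sigma=\frac{\omega^2}{2Q}\sum_im_i^2\xi_i^2\ge\frac{\omega^2}2\min_im_i .
\]
So $\omega$ is bounded, and large $H$ forces a large separation. Only the three unbounded branches remain. On each of them $H^4$ is a rational function of $\tau$ or $\rho$ that tends to infinity, so it is eventually monotone. Each branch then gives one pair of equilibria, and the total is $17+6+6=29$. This proves (d) and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Summary}\label{sec:summary}

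For all masses, radii and density profiles, the horizontal equilibria form 16 triangular and 12 collinear arcs. Each arc has at most one fold. The triangular arcs meet in pairs at $\rho=\ell_{12}$:
\[
\text{LR with TR132},\quad \text{TR123 with IS23-1},\quad
\text{TR213 with IS13-2},\quad \text{IS12-3 with LO}.
\]
These junctions depend only on the order of the radii, and some of them coincide when $r_2=r_3$. The other end of TR$ijk$ lies on ER$ijk$ at $H^-_{ijk}$.

Direct each line so that $\ell_{ij}/\ell_{jk}\le\lambda_{ijk}$. Then ER$ijk$ meets EA$ij$-$k$, and EA$kj$-$i$ meets EO$ijk$. All four meet at one point when equality holds. The arcs LR and ER begin at $H=0$, and the arcs IS, EA, LO and EO extend to $H=\infty$. As for equal densities, no horizontal class exists for all $H$. The stacks, however, do.

The 28 arcs meet a level of $H$ in at most 45 points, at most 11 of them stable. In the example below that attains these numbers, all 28 classes are present at once.

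The upright triangles are given by explicit formulas, but two questions about them are not settled here. One is the largest number that can coexist at a given $H$. The other is the number of connected arcs left by the inequalities in Section~\ref{sec:upright}. Neither affects the stability results, since all upright triangles are unstable.

\section*{Appendix}

\subsection*{An Example with 45 Horizontal and 11 Stable Equilibria}

Take homogeneous spheres with radii $(3,1,1)$ and masses $(27,1,1)/29$, and let $H=300/841$. Then $\ell_{12}=\ell_{13}=4$, $\ell_{23}=2$, and
\[
841\,I=2842+27(d_{12}^2+d_{13}^2)+d_{23}^2 .
\]
Write $\hat h=841h$. By the symmetry between bodies 2 and 3, only the orders 123 and 213 need be considered. For the order 213, $\lambda=1$. For the order 123, formula \eqref{eq:Omega} gives, to the digits shown,
\[
\begin{array}{lll}
(u,v)=(6,2): & \Omega_u^2=0.003100, & \Omega_v^2=0.003082,\\
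(u,v)=(6.1,2): & \Omega_u^2=0.002966, & \Omega_v^2=0.002997.
\end{array}
\]
Hence $3<\lambda<3.05$. Since $I$ increases and $\Omega_v$ decreases with $u$, on EO123 one has
\[
\hat h(2\lambda,2)>5546\sqrt{0.002997}>303,\qquad
\hat h(4\lambda,4)<13963\sqrt{0.003083/8}<275 .
\]
The other entries of the following table come directly from \eqref{eq:htri} and \eqref{eq:Omega}. The second column refers to the end of the arc with the largest spin rate.

\begin{center}
\begin{tabular}{lccc}
\hline
Class & $\hat h$ at the end & Test point & $\hat h$ there\\ \hline
LR & $>463$ & $\omega\to0$ & $0$\\
TR123 & $>463$ & $\rho\to6$ & $<290$\\
TR213 & $>463$ & $\rho\to8$ & $<167$\\
IS (all), LO & $>463$ & $\rho=12$ & $<259$\\
ER123 & $>331$ & $H=H^-_{123}$ & $<290$\\
EA12-3 & $>331$ & $(u,v)=(4,8)$ & $<179$\\
EA32-1 & $>303$ & $(u,v)=(12,2)$ & $<259$\\
EO123 & $>303$ & $(u,v)=(4\lambda,4)$ & $<275$\\
ER213 & $>456$ & $H=H^-_{213}$ & $<167$\\
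EA21-3 & $>456$ & $(u,v)=(4,12)$ & $<177$\\
EO213 & $>456$ & $(u,v)=(12,12)$ & $<262$\\ \hline
\end{tabular}
\end{center}

Each of the 28 arcs crosses $\hat h=300$ between its end and the test point. The 17 unbounded arcs cross it again at a smaller spin rate, where $h'<0$. This gives $28+17=45$ equilibria. The 2 LR, the 3 ER and the 6 outer EA equilibria are stable.

\subsection*{An Example with 3 Horizontal Equilibria and 1 Stable Equilibrium}

Take homogeneous spheres with radii $(1,1,\varepsilon)$ and masses $(\varepsilon,\varepsilon,1-2\varepsilon)$. Let $H=1.5\,\varepsilon$, with $\varepsilon$ small. On LR and TR132 one has $I=(2.8+o(1))\varepsilon$ and $\omega\le2^{-3/2}$, so $h<H$.

On every other horizontal class except ER, put $d=\max(d_{13},d_{23})$. Then $\omega^2\ge m_3d^{-3}$. For triangles this holds because $d=\rho$. For lines with body 3 at an end it follows from \eqref{eq:fast}. For lines with body 3 in the middle, the gap $d$ is free, and it follows from \eqref{eq:Omega} and $d_{12}\le2d$. Since $I\ge m_3\varepsilon(1.8+d^2)$,
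\[
h\ge m_3^{3/2}\varepsilon\min_{d>0}\frac{1.8+d^2}{d^{3/2}}>2m_3^{3/2}\varepsilon>H .
\]
So the three horizontal equilibria that must exist are the three ER configurations, and there are no others. The same estimate at the ends of TR123 and TR213 gives $H<H^-_{123}$ and $H<H^-_{213}$. Hence ER132 is the only stable equilibrium.

\end{document}
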